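\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage[margin=1.5in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the Stanley-Zanello conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alpoge's theorem, conjectured by Stanley and Zanello, that for fixed $b$ and large $n$ the subsets of $\{1,\ldots,n\}$ with at most $b$ elements, counted by their sum, form a unimodal sequence. The main tools are a partial fraction expansion and Pascal's rule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sylvester \cite{sylvester} showed that the partitions fitting inside a rectangle, counted by size, form a unimodal sequence. Stanton \cite{stanton} found that this can fail for other shapes, and Stanley and Zanello \cite{stanleyzanello} took up the same question for partitions with distinct parts. They conjectured that unimodality holds for all sufficiently long ``truncated staircases'' with a given number of rows, and Alpoge \cite{alpoge} proved this. His argument shows that the sequence is log-concave away from its ends. It combines estimates for a contour integral, Fourier inversion, and a quantitative log-concavity bound for the Irwin-Hall density, the last coming from the Pr\'ekopa-Leindler inequality and an inspection of four base cases. Here we give an elementary proof that needs none of these, and does not use log-concavity at all.

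The closest work in method is that of Zbarsky \cite{zbarsky}, on ordinary partitions inside near-rectangular shapes. He shows that the sequence increases, is then concave, and then decreases, reading second differences off a rational generating function. We borrow this plan. Zbarsky gets the two monotone stretches from Sylvester's theorem. For the sign of the second difference he also uses a theorem on primes in short intervals and a computer check, and he leaves the analogue of his result for distinct parts as a conjecture. For us one formula covers first and second differences together, and all the signs come from one short induction. That formula is a relative of the asymptotics for Gaussian binomial coefficients in \cite[Theorems 2.4 and 2.6]{asymptotic}.

\section{Preliminaries}

Constants implied by $O_b(\cdot)$ depend only on $b$, and $n\gg_b 1$ means that $n$ is large enough in terms of $b$. We write $x_+:=\max(x,0)$, and $[q^m]R$ for the coefficient of $q^m$ in a power series $R$ (zero if $m<0$).

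For a sequence $c(0),c(1),\ldots$, extended by zero to negative indices, put $\Delta c(\ell):=c(\ell)-c(\ell-1)$. Applying $\Delta$ multiplies the generating function by $1-q$. The sequence, or its generating function, is \emph{unimodal} if it weakly increases and then weakly decreases. For a finitely supported nonnegative sequence, this says that no negative value of $\Delta c$ precedes a positive one.

By the $q$-binomial theorem, the $a$-element subsets of $\{1,\ldots,n\}$, counted by their sum, have generating function
\begin{align}\label{subsets}
q^{\frac{a(a+1)}{2}}\binom{n}{a}_q=\prod_{k=1}^a\frac{q^k-q^{n+1}}{1-q^k}.
\end{align}

Finally, for $b\geq 2$ define the $C^{b-2}$ function
\begin{align}\label{spline}
I_b(x):=\frac{1}{(b-1)!}\sum_{j=0}^b(-1)^j\binom{b}{j}(x-j)_+^{b-1}.
\end{align}
This is the Irwin-Hall density, but we will use nothing about it beyond \eqref{spline}.

\section{Main result}

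Let $c_{n,b}(\ell)$ count the partitions of $\ell$ into at most $b$ distinct parts, none exceeding $n$. These are the partitions with distinct parts inside the truncated staircase $\lambda_{n,b}:=(n,n-1,\ldots,n-b+1)$. Put $F_{\lambda_{n,b}}(q):=\sum_{\ell\geq 0}c_{n,b}(\ell)q^\ell$.

\begin{thm}[Alpoge \cite{alpoge}]\label{maintheorem}
Let $b\geq 1$. Then $F_{\lambda_{n,b}}(q)$ is unimodal for all $n\gg_b 1$.
\end{thm}

Some lower bound on $n$ is needed, since unimodality fails for $b=6$ and $n=15,17,19$ \cite{stanleyzanello}.

The proof runs as follows. Two injections give monotonicity near the ends of the sequence. In between, partial fractions show that the first and second differences of $c_{n,b}$ are, after scaling, uniformly close to $I_b'$ and $I_b''$. The first derivative determines the sign of $\Delta c_{n,b}$ outside a small window around $bn/2$. The second shows that $\Delta c_{n,b}$ is decreasing inside that window.

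\section{Proof of Theorem \ref{maintheorem}}

For $b\leq 4$ and every $n\geq b$, the polynomial $F_{\lambda_{n,b}}$ is unimodal by \cite[Theorems 2.4 and 3.6]{stanleyzanello}. So, as in \cite{alpoge}, we fix $b\geq 5$. Write $c:=c_{n,b}$ and $F:=F_{\lambda_{n,b}}$.

\subsection{Dealing with the tails.}

We repeat two injections from \cite{alpoge}. If $1\leq\ell\leq n$, adding $1$ to the largest part (and sending the empty partition to $(1)$) maps the partitions counted by $c(\ell-1)$ injectively to those counted by $c(\ell)$. If $\ell>(b-1)n$, every partition counted by $c(\ell)$ has exactly $b$ parts. Subtracting $1$ from the last part (and discarding it if it becomes $0$) then maps these injectively to the partitions counted by $c(\ell-1)$. Hence
\begin{align}\label{tails}
\Delta c(\ell)\geq 0\ \text{ for }\ell\leq n,\qquad \Delta c(\ell)\leq 0\ \text{ for }\ell>(b-1)n.
\end{align}

\subsection{Dealing with the bulk.}

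Let $r\in\{1,2\}$ and $d:=b-1-r\geq 2$. We claim that, uniformly for $0\leq\ell\leq bn$,
\begin{align}\label{differences}
\frac{b!}{n^d}\,\Delta^r c(\ell)=I_b^{(r)}\!\left(\frac{\ell}{n}\right)+O_b\!\left(\frac{1}{n}\right).
\end{align}

By \eqref{subsets}, the generating function of $\Delta^r c$ is
\begin{align}\label{generating}
(1-q)^rF(q)=\sum_{a=0}^b R_a(q)\prod_{k=1}^a(q^k-q^{n+1}),\qquad R_a(q):=\frac{(1-q)^r}{\prod_{k=1}^a(1-q^k)}.
\end{align}
The rational functions $R_a$ do not depend on $n$, and their poles are roots of unity. A root of unity other than $1$ is a zero of at most $b/2$ of the factors $1-q^k$. Since $b\geq 5$ we have $b/2<b-2\leq d+1$, so such a pole has order at most $d$. A pole at $q=1$ has order $a-r$, which is also at most $d$ unless $a=b$. In that case $(1-q)^{d+1}R_b(q)\to 1/b!$ as $q\to 1$.

Now expand $R_a$ in partial fractions. For $|\zeta|=1$ and $m\geq 0$, the coefficient of $q^m$ in $(1-\zeta q)^{-s}$ is $\zeta^m\binom{m+s-1}{s-1}$, which is $O_b(n^{d-1})$ when $s\leq d$ and $m\leq bn$. The polynomial part contributes $O_b(1)$. This leaves only the term $\frac{1}{b!}(1-q)^{-d-1}$ of $R_b$. So, for all integers $m\leq bn$,
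\begin{align}\label{coefficients}
[q^m]R_b=\frac{m_+^d}{b!\,d!}+O_b(n^{d-1}),\qquad [q^m]R_a=O_b(n^{d-1})\quad(a<b).
\end{align}

The product $\prod_{k=1}^a(q^k-q^{n+1})$ multiplies out to $2^a$ terms. For each $j$, exactly $\binom{a}{j}$ of them use $q^{n+1}$ precisely $j$ times, and these have the form $(-1)^jq^{jn+e}$ with $0\leq e\leq b^2$. Since $(\ell-jn-e)_+^d=(\ell-jn)_+^d+O_b(n^{d-1})$, equations \eqref{generating} and \eqref{coefficients} give
\begin{align}
\Delta^r c(\ell)=\frac{1}{b!\,d!}\sum_{j=0}^b(-1)^j\binom{b}{j}(\ell-jn)_+^d+O_b(n^{d-1}).
\end{align}
Comparing with the $r$th derivative of \eqref{spline}, we obtain \eqref{differences}.

To use \eqref{differences} we need the signs of $I_b'$ and $I_b''$. These are classical (cf.\ \cite{curryschoenberg}), and we prove what we need below.

\begin{lem}\label{signs}
Let $b\geq 4$. Then $I_b'>0$ on $(0,\frac b2)$, $I_b'<0$ on $(\frac b2,b)$, and $I_b''(\frac b2)<0$.
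\end{lem}

Granting this, choose $\delta\in(0,1)$, depending only on $b$, such that $I_b''<0$ on $[\frac b2-\delta,\frac b2+\delta]$. A positive continuous function on a compact interval is bounded away from zero. Hence, for $n\gg_b 1$, the main term of \eqref{differences} dictates the sign in each of the following ranges:
\begin{align}
\Delta c(\ell)&>0&&\text{if }\ 1\leq \tfrac{\ell}{n}\leq\tfrac b2-\delta,\\
\Delta^2c(\ell)&<0&&\text{if }\ \tfrac b2-\delta\leq\tfrac{\ell}{n}\leq\tfrac b2+\delta,\\
\Delta c(\ell)&<0&&\text{if }\ \tfrac b2+\delta\leq\tfrac{\ell}{n}\leq b-1.
\end{align}
Together with \eqref{tails}, this shows that $\Delta c$ is nonnegative to the left of the window $|\ell-\frac{bn}{2}|\leq\delta n$, decreasing within it, and nonpositive to its right. So no negative value of $\Delta c$ precedes a positive one, and $F$ is unimodal.

Only the lemma is left.

\begin{proof}[Proof of Lemma \ref{signs}]
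For $b\geq 3$, differentiating \eqref{spline} and applying Pascal's rule gives
\begin{align}\label{pascal}
I_b'(x)=I_{b-1}(x)-I_{b-1}(x-1).
\end{align}
Since both functions vanish for $x\leq 0$, it follows that $I_b(x)=\int_{x-1}^xI_{b-1}(t)\,dt$.

We show by induction on $b\geq 2$ that $I_b$ is symmetric about $\frac b2$ and strictly increasing on $[0,\frac b2]$. This is true of $I_2(x)=(1-|x-1|)_+$. Let $b\geq 3$. The symmetry of $I_b$ follows from that of $I_{b-1}$ and the integral formula. If $0<x<\frac b2$, then $x$ lies in $(0,b-1)$ and is strictly closer to $\frac{b-1}{2}$ than $x-1$ is. Thus $I_{b-1}(x)>I_{b-1}(x-1)$ by the inductive hypothesis, and $I_b'(x)>0$ by \eqref{pascal}. This completes the induction. It also shows, for every $b\geq 3$, that $I_b'>0$ on $(0,\frac b2)$ and, by symmetry, $I_b'<0$ on $(\frac b2,b)$.

Finally, for $b\geq 4$ we have $0<\frac b2-1<\frac{b-1}{2}<\frac b2<b-1$. Differentiating \eqref{pascal} therefore gives
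\[
I_b''\left(\tfrac b2\right)=I_{b-1}'\left(\tfrac b2\right)-I_{b-1}'\left(\tfrac b2-1\right)<0.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{alpoge}
L. Alpoge, \emph{Proof of a conjecture of Stanley-Zanello}, J. Combin. Theory Ser. A \textbf{125} (2014); arXiv:1308.2358.

\bibitem{curryschoenberg}
H. B. Curry and I. J. Schoenberg, \emph{On P\'olya frequency functions IV: the fundamental spline functions and their limits}, J. Analyse Math. \textbf{17} (1966), 71--107.

\bibitem{stanleyzanello}
R. P. Stanley and F. Zanello, \emph{Unimodality of partitions with distinct parts inside Ferrers shapes}, European J. Combin. \textbf{49} (2015); arXiv:1305.6083.

\bibitem{asymptotic}
R. P. Stanley and F. Zanello, \emph{Some asymptotic results on $q$-binomial coefficients}, Ann. Comb. \textbf{20} (2016), 623--634; arXiv:1503.06367.

\bibitem{stanton}
D. Stanton, \emph{Unimodality and Young's lattice}, J. Combin. Theory Ser. A \textbf{54} (1990), 41--53.

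\bibitem{sylvester}
J. J. Sylvester, \emph{Proof of the hitherto undemonstrated fundamental theorem of invariants}, Philos. Mag. \textbf{5} (1878), 178--188.

\bibitem{zbarsky}
S. Zbarsky, \emph{Unimodality of partitions in near-rectangular Ferrers diagrams}, Discrete Math. \textbf{338} (2015); arXiv:1408.3895.

\end{thebibliography}

\end{document}
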